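\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tpoly}{T_\poly}
\newcommand{\Dpoly}{D_\poly}
\newcommand{\Tres}{\mathcal{T}_\poly}
\newcommand{\Dres}{\mathcal{D}_\poly}
\newcommand{\Sres}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
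\newcommand{\pr}{\mathrm{pr}}
\newcommand{\acts}{\mathbin{\triangleright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Homotopy Invariance\\ of the Global Formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kraft and Schnitzer showed that the homotopy class of Dolgushev's global
formality is independent of the torsion-free covariant derivative used to
construct it. We give a short proof of their theorem, including its
equivariant version. Two Fedosov differentials differ by a change of fiber
coordinates. Interpolating this change linearly yields one formality over
$M\times[0,1]$, which restricts to the two given ones at the ends.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's formality theorem \cite{Kon} gives an
$L_\infty$-quasi-isomorphism between the differential graded Lie algebras
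(DGLAs) of polyvector fields and of polydifferential operators on
$\mathbb{R}^m$. Dolgushev \cite{Dol05} obtained from it a formality
\[
  \bU\colon \Tpoly(M)\longrightarrow \Dpoly(M)
\]
for every smooth manifold $M$, by applying it fiberwise to Fedosov
resolutions of both sides. These resolutions are built from a torsion-free
covariant derivative $\nabla$ and, if desired, a normalization term $r$.

Bursztyn, Dolgushev and Waldmann \cite[Theorem~2.6]{BDW} proved that the
resulting classification of star products is independent of these choices.
Kraft and Schnitzer \cite{KS} proved the stronger statement about the
formality itself. They also introduced a second global formality $F$,
defined by an $L_\infty$-projection. The purpose of this note is a simpler
proof of their main result, see Theorem~\ref{thm:main}:

\begin{nntheorem}
For any two pairs $(\nabla,r)$ and $(\nabla',r')$ of globalization data, the
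four formalities $\bU^{(\nabla,r)}$, $F^{(\nabla,r)}$, $F^{(\nabla',r')}$
and $\bU^{(\nabla',r')}$ are homotopic.
\end{nntheorem}

The proof in \cite{KS} starts from the gauge equivalence of Fedosov
differentials established in \cite[Appendix~C]{BDW}. It constructs a homotopy
between twisted $L_\infty$-morphisms by differentiating an explicit path,
which requires a second filtration on the convolution DGLA and a completion
of the resolution. It then compares the two $L_\infty$-projections by means
of an $L_\infty$-splitting. The general part of this argument is developed
further in \cite[Section~6]{KS22}, and a proof of the same pattern appears in
\cite[Section~5]{AM}.

None of these steps is needed below. The Taylor series of the coordinate
functions put every Fedosov differential into the same normal form, so two
of them are conjugate by an explicit substitution. The straight line from the
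identity to this substitution defines a flat connection over
$M\times[0,1]$. We twist the Kontsevich formality with it exactly as one does
over $M$. The twisting series is a finite sum, since it inserts one-forms.
Finally, the result descends to a single morphism
$W\colon\Tpoly(M)\to\Dpoly(M)$, and restriction to the two ends shows that
all four formalities are homotopic to $W$. The results we quote are those
that enter the definition of the formality for one covariant derivative.
Every comparison statement is proved here.

The ingredients have well-known precursors. Kontsevich
\cite[Section~7]{Kon} already asserts that his globalization is well defined
up to homotopy because the space of choices is contractible, and our cylinder
carries out this idea for Dolgushev's construction. Yekutieli \cite{Yek}
twists the local formality over simplices in algebraic geometry, and families
of formal exponential maps over an interval are used in \cite{BCM,CMW}. Our
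normal form is the familiar description of the Grothendieck connection,
compare \cite{CF}, and the conjugacy of Fedosov differentials is proved by
iteration in \cite{BDW,CL}. The descent lemma is a special case of the
Goldman--Millson theorem \cite{GM,DR}. Our contribution is the short argument
that combines them.

Section~\ref{sec:prelim} fixes the notion of homotopy and proves the descent
lemma. In Section~\ref{sec:global} we recall the globalization, construct the
cylinder, and deduce the theorem and its equivariant version.

\section{Preliminaries: Homotopic $L_\infty$-morphisms}
\label{sec:prelim}

We work over $\mathbb{R}$. Fix a graded Lie algebra $\fg$ with zero
differential; later $\fg=\Tpoly(M)$. For a DGLA $(\fh,\dd)$, the
\emph{convolution DGLA}
\[
  \mathcal{H}(\fh)=\prod_{n\geq 1}\Hom\bigl(\Sym^n(\fg[1]),\fh\bigr)
\]
has the differential $\widehat{\dd}f=\dd\circ f\pm f\circ Q$ and the bracket
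$[f,f']=[\,\cdot\,,\cdot\,]\circ(f\otimes f')\circ\overline{\Delta}$. Here
$\overline{\Delta}$ is the reduced coproduct, and the codifferential $Q$
given by the bracket of $\fg$ lowers the arity $n$ by one. The Maurer--Cartan
elements of $\mathcal{H}(\fh)$ are the $L_\infty$-morphisms $\fg\to\fh$, see
\cite[Section~3]{Dol07}. As $\mathcal{H}(\fh)$ is complete with respect to
the arity, its degree zero part exponentiates to a group, which acts on them
by
\[
  e^{\xi}\acts\alpha
  =\alpha-\frac{e^{\ad_\xi}-\id}{\ad_\xi}
  \bigl(\widehat{\dd}\xi+[\alpha,\xi]\bigr).
\]

\begin{definition}[{\cite[Definition~3]{Dol07}}]
Two $L_\infty$-morphisms $\alpha,\beta\colon\fg\to\fh$ are \emph{homotopic},
written $\alpha\sim\beta$, if $\beta=e^\xi\acts\alpha$ for some $\xi$.
\end{definition}

Composition with a DGLA morphism $\fh\to\fh'$ preserves this relation, since
it induces a morphism $\mathcal{H}(\fh)\to\mathcal{H}(\fh')$. In arity $n$,
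the Maurer--Cartan equation and the gauge action read
\begin{align}
  0&=\dd\alpha_n+\cdots, \label{eq:mc}\\
  (e^\xi\acts\alpha)_n&=\alpha_n-\dd\xi_n+\cdots. \label{eq:gauge}
\end{align}
The omitted terms involve only components of arity less than $n$, and they
take values in a sub-DGLA whenever these components do.

\begin{lemma}[Descent]
\label{lem:descent}
Let $j\colon\fh\to\fL$ be an injective quasi-isomorphism of DGLAs. For every
$L_\infty$-morphism $\alpha\colon\fg\to\fL$ there is an $L_\infty$-morphism
$\beta\colon\fg\to\fh$ with $j\circ\beta\sim\alpha$. It is unique up to
homotopy.
\end{lemma}

\begin{proof}
View $\fh$ as a subalgebra of $\fL$, and write $f\equiv0$ if a map $f$ takes
values in $\fh$. Lifting a contracting homotopy of the acyclic complex
$\fL/\fh$ gives a linear map $K\colon\fL\to\fL$ of degree $-1$ such that
\begin{equation}
  \label{eq:K}
  \dd a\in\fh\quad\Longrightarrow\quad a-\dd Ka\in\fh .
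\end{equation}

For existence, we choose the components of $\xi$ recursively so that
$\beta=e^\xi\acts\alpha\equiv0$. Suppose that $\xi_1,\dots,\xi_{n-1}$ achieve
$\beta_k\equiv0$ for $k<n$. By \eqref{eq:gauge} we have
$\beta_n=b-\dd\xi_n$ with $b$ already determined, and \eqref{eq:mc} for
$\beta$ gives $\dd b\equiv0$. Thus $\xi_n=Kb$ yields $\beta_n\equiv0$.

For uniqueness, let $\beta'=e^\xi\acts\beta$ with $\beta\equiv0$ and
$\beta'\equiv0$. For $\eta\in\mathcal{H}(\fL)$ of degree $-1$, the element
$\theta=\widehat{\dd}\eta+[\beta,\eta]$ satisfies
$\widehat{\dd}\theta+[\beta,\theta]=0$. Hence $e^{-\theta}$ fixes $\beta$,
and $e^\zeta=e^\xi e^{-\theta}$ still sends $\beta$ to $\beta'$. We choose
$\eta$ recursively so that $\zeta\equiv0$. Suppose that
$\eta_1,\dots,\eta_{n-1}$ achieve $\zeta_k\equiv0$ for $k<n$. By the
Baker--Campbell--Hausdorff formula we have $\zeta_n=c-\dd\eta_n$ with $c$
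already determined, and \eqref{eq:gauge} for $\beta'=e^\zeta\acts\beta$ gives
$\dd c\equiv0$. Thus $\eta_n=Kc$ yields $\zeta_n\equiv0$.
\end{proof}

Let $\fh[t,\dd t]$ denote the DGLA of polynomial forms on the line with
values in $\fh$, and let $\ev_s$ be the restriction to $t=s$.

\begin{corollary}
\label{cor:paths}
Two $L_\infty$-morphisms $\alpha,\beta\colon\fg\to\fh$ are homotopic if and
only if there is an $L_\infty$-morphism $H\colon\fg\to\fh[t,\dd t]$ with
$\ev_0H=\alpha$ and $\ev_1H=\beta$. In that case
$P\circ\alpha\sim P\circ\beta$ for every $L_\infty$-morphism of DGLAs
$P\colon\fh\to\fh'$.
\end{corollary}

\begin{proof}
If $\beta=e^\xi\acts\alpha$, take $H=e^{t\xi}\acts\alpha$, computed in
$\mathcal{H}(\fh[t,\dd t])$. Conversely, the constants
$\fh\to\fh[t,\dd t]$ form an injective quasi-isomorphism. By
Lemma~\ref{lem:descent}, any $H$ is therefore homotopic to a constant
morphism $\gamma$, so that $\ev_0H\sim\gamma\sim\ev_1H$. For the last claim,
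compose $H$ with the $\mathbb{R}[t,\dd t]$-multilinear extension of $P$.
\end{proof}

The path $e^{t\xi}\acts\alpha$ has degree at most $n$ in $t$ in arity $n$.
So $\sim$ is also the relation defined by polynomial paths in \cite{KS}.

\section{Homotopic Globalizations via a Cylinder}
\label{sec:global}

\subsection{Preliminaries: Twisting and Fedosov Resolutions}

Let $M$ be a manifold of dimension $m$. A chart $x^i$ induces fiber
coordinates $y^i$ on $TM$. Let $\Sres$ be the bundle of formal power series
in the $y^i$. Let $\Tres$ and $\Dres$ be the bundles of fiberwise polyvector
fields and of fiberwise polydifferential operators of finite order on
$\Sres$, and let $\partial$ be the fiberwise Hochschild differential. We use
the same symbols for the pull-backs to $M\times[0,1]$.

Let $N$ be $M$ or $M\times[0,1]$. A \emph{flat connection} on $N$ is a
derivation $D$ of $\Omega(N,\Sres)$ with $D^2=0$ that has, over each chart of
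$M$, the form
\[
  D=\dd+B .
\]
Here $\dd$ is the de Rham differential of $N$, acting on the coefficients of
the monomials in $y$, and $B$ is a one-form with values in the fiberwise
vector fields. It acts on $\Omega(N,\Tres)$ and $\Omega(N,\Dres)$ by the
commutator, locally $\dd+[B,\,\cdot\,]$.

Kontsevich's formality $\cU$ for the formal neighborhood of
$0\in\mathbb{R}^m$ has the following properties, see \cite{Kon} and
\cite[Theorem~1]{Dol05}.
\begin{itemize}
\item[(K1)] It is $\mathrm{GL}_m$-equivariant, and its structure maps are
  polydifferential expressions with constant coefficients in the components
  of their arguments.
\item[(K2)] For vector fields $v_i$ one has $\cU_1(v_1)=v_1$, and
  $\cU_n(v_1,\dots,v_n)=0$ if $n\geq2$.
\item[(K3)] For $n\geq2$, the map $\cU_n$ vanishes if one argument is a
  linear vector field.
\end{itemize}
The next lemma is Dolgushev's twisting construction
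\cite[Section~4]{Dol05}. We repeat its proof to show that the base may be the
cylinder.

\begin{lemma}
\label{lem:twist}
For every flat connection $D$ on $N$, the local formula
\begin{equation}
  \label{eq:twist}
  \cU^D_n(a_1,\dots,a_n)
  =\sum_{k=0}^{\dim N}\frac{1}{k!}\,
  \cU_{k+n}(B,\dots,B,a_1,\dots,a_n)
\end{equation}
defines an $L_\infty$-morphism
$\cU^D\colon(\Omega(N,\Tres),D)\to(\Omega(N,\Dres),D+\partial)$. If
$N=M\times[0,1]$ and $D$ restricts to $D_s$ at $t=s$, then
$\ev_s\circ\cU^D=\cU^{D_s}\circ\ev_s$.
\end{lemma}

\begin{proof}
Over a chart, extend $\cU$ multilinearly over the differential forms. By (K1)
this is an $L_\infty$-morphism for the differentials $\dd$ and
$\dd+\partial$, and $D^2=0$ says that $B$ is a Maurer--Cartan element.
Twisting by $B$, see \cite[Proposition~2]{Dol06}, gives an
$L_\infty$-morphism with the structure maps \eqref{eq:twist}. Its source is
twisted by $B$, and its target by
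$\sum_{k\geq1}\frac{1}{k!}\cU_k(B,\dots,B)$, which equals $B$ by (K2). All
sums are finite because $B$ is a one-form.

A change of chart transforms $y$ linearly and adds to $B$ a one-form with
values in the linear vector fields. By (K1) and (K3), this does not affect
\eqref{eq:twist}. The last claim is immediate from the formula.
\end{proof}

\emph{Globalization data} $(\nabla,r)$ consist of a torsion-free covariant
derivative and a fiberwise vector field $r=O(y^2)$. Fedosov's recursion, with
the normalization $\delta^{-1}A=r$, turns them into a differential
$D=-\delta+\nabla+[A,\,\cdot\,]$, where
$\delta=[\dd x^i\,\partial_{y^i},\,\cdot\,]$ and $\delta^{-1}$ is its
standard homotopy. We need the following facts from
\cite[Section~3]{Dol05}; see \cite[Section~4.1]{KS} for the formulation with
$r$.
\begin{itemize}
\item[(F1)] $D$ is a flat connection on $M$ with
  $B=-\dd x^i\,\partial_{y^i}+O(y)$.
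\item[(F2)] Every function $f$ on an open subset of $M$ extends uniquely to a
  $D$-closed section $\tau f$ of $\Sres$ with $\tau f|_{y=0}=f$.
\item[(F3)] Every polyvector field or polydifferential operator $X$ on $M$
  lifts to a $D$-closed section $\iota(X)$ of $\Tres$ or $\Dres$,
  respectively, with
  \begin{equation}
    \label{eq:iota}
    \iota(X)(\tau f_0,\dots,\tau f_k)=\tau\bigl(X(f_0,\dots,f_k)\bigr).
  \end{equation}
  The two maps $\iota$ in \eqref{eq:zigzag} below are injective
  quasi-isomorphisms of DGLAs onto the $D$-closed zero-forms.
\end{itemize}
In \cite{KS} the map $\iota$ is called $\tau\circ\nu^{-1}$ and is specified
by \eqref{eq:iota} at $y=0$. The full identity follows from (F2), as both
sides are $D$-closed. Altogether one has
\begin{equation}
  \label{eq:zigzag}
  \Tpoly(M)\xrightarrow{\ \iota\ }(\Omega(M,\Tres),D)
  \xrightarrow{\ \cU^D\ }(\Omega(M,\Dres),D+\partial)
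  \xleftarrow{\ \iota\ }\Dpoly(M).
\end{equation}
Put $V=\cU^D\circ\iota$. The two global formalities arise from $V$ as
follows.
\begin{itemize}
\item Dolgushev changes $V$ by gauge transformations, one arity after the
  other, until it takes values in the image of $\iota$, see
  \cite[Proposition~5]{Dol05} and \cite[Lemma~1]{Dol07}. The result is
  $\iota\circ\bU^{(\nabla,r)}$. By construction,
  \begin{equation}
    \label{eq:U}
    \iota\circ\bU^{(\nabla,r)}\sim V .
  \end{equation}
\item Kraft and Schnitzer \cite[Section~4.2]{KS} set
  $F^{(\nabla,r)}=P\circ V$, where
  $P\colon\Omega(M,\Dres)\to\Dpoly(M)$ is the $L_\infty$-projection given by
  homotopy transfer. Its linear part is left inverse to $\iota$. Each higher
  structure map begins by applying to one argument a homotopy that lowers the
  form degree, and hence vanishes on zero-forms. Therefore
  \begin{equation}
    \label{eq:P}
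    P\circ\iota=\id .
  \end{equation}
\end{itemize}
We use nothing about $\bU^{(\nabla,r)}$ and $P$ beyond \eqref{eq:U} and
\eqref{eq:P}. All maps in these constructions stay within operators of finite
order, so the completion of $\Dres$ used in \cite{KS} leads to the same
formalities.

\subsection{Construction of the Cylinder}

Let $(\nabla',r')$ be a second pair of globalization data, with associated
$D'$, $\tau'$, $\iota'$, $V'$ and $P'$. By a \emph{substitution} we mean a
fiberwise algebra automorphism $g$ of $\Sres$ given by
$y^i\mapsto y^i+O(y^2)$, with smooth coefficients. It acts on $\Tres$ and
$\Dres$ by conjugation. This action preserves the brackets and $\partial$,
and it intertwines the actions of $D$ and $gDg^{-1}$.

\begin{lemma}
\label{lem:g}
There is a unique substitution $g$ with $g\circ\tau=\tau'$. It satisfies
$gDg^{-1}=D'$ and $g\circ\iota=\iota'$.
\end{lemma}

\begin{proof}
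In a chart put $z^i=\tau(x^i)-x^i$. Then $z^i$ vanishes at $y=0$ and
$Dz^i=-\dd x^i$. Setting $y=0$ in this equation and using (F1) gives
$z^i=y^i+O(y^2)$. So the $z^i$ are formal fiber coordinates, and in the
coordinates $(x,z)$ one has
\begin{equation}
  \label{eq:normal}
  D=\dd x^i\Bigl(\frac{\partial}{\partial x^i}
    -\frac{\partial}{\partial z^i}\Bigr),
  \qquad
  \tau f=\sum_\mu\frac{1}{\mu!}\,
    \frac{\partial^{|\mu|}f}{\partial x^\mu}\,z^\mu .
\end{equation}
Indeed, the two derivations in the first equation agree on functions of $x$
and on the $z^i$. The second equation then follows from (F2).

The same formulas hold for $D'$ and $\tau'$ with
$z'^i=\tau'(x^i)-x^i$. Hence the substitution $g\colon z^i\mapsto z'^i$
satisfies $gDg^{-1}=D'$ and $g\circ\tau=\tau'$ over the chart. Conversely,
$g\circ\tau=\tau'$ forces $g(z^i)=z'^i$ in every chart. So $g$ is unique, and
the local substitutions glue.

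Finally, $g\,\iota(X)$ satisfies \eqref{eq:iota} with $\tau'$ in place of
$\tau$. This identity determines a fiberwise operator, since by
\eqref{eq:normal} the $\tau'f$ realize all polynomials in $z'$ in any given
fiber. Thus $g\,\iota(X)=\iota'(X)$.
\end{proof}

\begin{proposition}
\label{prop:cylinder}
On $N=M\times[0,1]$ there are a flat connection $\widehat{D}$ and injective
quasi-isomorphisms of DGLAs $\widehat{\iota}$ such that
\begin{equation}
  \label{eq:cylinder}
  \Tpoly(M)\xrightarrow{\ \widehat{\iota}\ }(\Omega(N,\Tres),\widehat{D})
  \xrightarrow{\ \cU^{\widehat{D}}\ }(\Omega(N,\Dres),\widehat{D}+\partial)
  \xleftarrow{\ \widehat{\iota}\ }\Dpoly(M)
\end{equation}
restricts to the diagram \eqref{eq:zigzag} of $(\nabla,r)$ at $t=0$ and to
that of $(\nabla',r')$ at $t=1$.
\end{proposition}

\begin{proof}
Define a substitution over $N$ by
\[
  g_t(y^i)=(1-t)\,y^i+t\,g(y^i).
\]
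It is independent of the chart because the $y^i$ transform linearly, and it
is invertible because its linear part is the identity. With the projection
$\pr\colon N\to M$, set
\[
  \widehat{D}=g_t\circ(D+\dd t\,\partial_t)\circ g_t^{-1},
  \qquad
  \widehat{\iota}=g_t\circ\pr^*\circ\iota .
\]
The derivation $\widehat{D}$ squares to zero, is $y$-adically continuous and
equals $\dd$ on $\Omega(N)$. So it is a flat connection, with
$\widehat{B}=\widehat{D}(y^i)\,\partial_{y^i}$.

Each of the three factors of $\widehat{\iota}$ is an injective
quasi-isomorphism of DGLAs. For $\iota$ this is (F3), and $g_t$ is an
isomorphism. For $\pr^*$ it is the Poincar\'e lemma: the operator $\int_0^t$,
which integrates the $\dd t$-component, anticommutes with $D$ and $\partial$
and is a homotopy between $\id$ and $\pr^*\circ\ev_0$.

Since $g_0=\id$ and $g_1=g$, Lemma~\ref{lem:g} shows that
$(\widehat{D},\widehat{\iota}\,)$ restricts to $(D,\iota)$ and to
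$(D',\iota')$. By Lemma~\ref{lem:twist}, the middle arrow then restricts to
$\cU^D$ and to $\cU^{D'}$.
\end{proof}

\subsection{Comparison of the Global Formalities}

\begin{theorem}
\label{thm:main}
For any two pairs $(\nabla,r)$ and $(\nabla',r')$ of globalization data on
$M$ one has
\begin{equation}
  \label{eq:main}
  \bU^{(\nabla,r)}\sim F^{(\nabla,r)}\sim F^{(\nabla',r')}
  \sim\bU^{(\nabla',r')}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:descent}, applied to \eqref{eq:cylinder}, gives an
$L_\infty$-morphism $W\colon\Tpoly(M)\to\Dpoly(M)$ with
$\widehat{\iota}\circ W\sim\cU^{\widehat{D}}\circ\widehat{\iota}$. Composing
with the DGLA morphisms $\ev_0$ and $\ev_1$ yields
\[
  \iota\circ W\sim V
  \qquad\text{and}\qquad
  \iota'\circ W\sim V'.
\]
By \eqref{eq:U} and the uniqueness in Lemma~\ref{lem:descent}, the first
relation implies $\bU^{(\nabla,r)}\sim W$. By Corollary~\ref{cor:paths} and
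\eqref{eq:P}, it also implies
$F^{(\nabla,r)}=P\circ V\sim P\circ\iota\circ W=W$. In the same way, the
second relation gives $\bU^{(\nabla',r')}\sim W$ and
$F^{(\nabla',r')}\sim W$.
\end{proof}

The same proof gives the equivariant statement of \cite{KS}.

\begin{proposition}
If a Lie group $G$ acts on $M$ and preserves both pairs of globalization
data, then the homotopies in \eqref{eq:main} can be chosen $G$-equivariant.
\end{proposition}

\begin{proof}
For a single invariant pair, the diagram \eqref{eq:zigzag} is equivariant.
So are $P$ and the gauge transformations in \eqref{eq:U}, which are built
from Fedosov's homotopy
\[
  D^{-1}=-\sum_{k\geq0}\bigl(\delta^{-1}(D+\delta)\bigr)^k\,\delta^{-1},
\]
compare \cite[Theorems~3 and~5]{Dol05}. The substitution $g$ is equivariant
by its uniqueness, and hence so are $g_t$ and \eqref{eq:cylinder}. The only
choice made in Lemma~\ref{lem:descent} is the operator $K$ in \eqref{eq:K}.
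It therefore suffices to find an equivariant $K$ wherever the lemma was used.

The operator $D^{-1}$ is the perturbation of the homotopy $-\delta^{-1}$ of
$-\delta$ by $D+\delta$. Thus it vanishes on zero-forms, and
$\id-DD^{-1}-D^{-1}D$ takes values in the image of $\iota$. It anticommutes
with $\partial$, because $\delta^{-1}$ and $D+\delta$ do. So we can take
$K=D^{-1}$ for $\iota$, and likewise for $\iota'$. For the constants in
Corollary~\ref{cor:paths} we take $K=\int_0^t$, and for $\widehat{\iota}$ we
take
\[
  K=g_t\circ\Bigl(\int_0^t+\,\pr^*\circ D^{-1}\circ\ev_0\Bigr)\circ g_t^{-1}.
\]
Each of these equivariant operators vanishes on the subalgebra in question
and is a homotopy between the identity and a map into it. This gives
\eqref{eq:K}.
\end{proof}

\section{Final Remarks}

The data $(\nabla,r)$ entered the proof of Theorem~\ref{thm:main} only
through (F1)--(F3). Hence \emph{every} flat connection with these properties
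and \emph{every} solution of \eqref{eq:U} give the same homotopy class. In
particular, the class does not depend on how Dolgushev's modification is
carried out, and one may replace $P$ by any $L_\infty$-morphism satisfying
\eqref{eq:P}. The projection $P$ is needed only to define $F$ and plays no
role in the proof of $\bU^{(\nabla,r)}\sim\bU^{(\nabla',r')}$.

\end{document}
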